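\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newcommand{\R}{\mathbb R}
\newcommand{\Le}{\mathcal L}
\newcommand{\Ha}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\WW}{\mathrm W}
\newcommand{\CC}{\mathrm C}
\newcommand{\LL}{\mathrm L}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\newtheorem{lem}{Lemma}[section]
\newtheorem{ttt}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\title{ON THE OPTIMAL RATE IN THE MORSE--SARD THEOREM FOR SOBOLEV AND BV FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a function $v$ of $n$ variables with $n$ derivatives we determine how fast the measure of the set $v(\{|\nabla v|<\ve\})$ must locally tend to zero. For $\BV_n$ and $\WW^{n,1}$ functions this measure is integrable against $\mathrm d\ve/\ve$. This follows from one inequality which quantifies both the Luzin $N$ and the Morse--Sard property. For $\WW^{n,p}$ functions with $p>1$, and so for $\CC^n$ functions, it is integrable against $\log^{n-1}(1/\ve)\,\mathrm d\ve/\ve$. In both cases the condition is exact.

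\medskip\noindent
{\bf Key words:} {\it $\BV_n$ and $\WW^{n,p}$ functions, Luzin $N$--property, Morse--Sard property, near--critical values, level sets.}
\end{abstract}

\section*{Introduction}

Let $n\ge2$. By the theorem of Morse and Sard \cite{Mo,S}, the critical values of a function $v\in\CC^n(\R^n)$ form a null set, and Whitney's example \cite{Wh} shows that $\CC^{n-1}$ is not enough. The hypothesis was relaxed to $\CC^{n-1,1}$ by Bates \cite{Ba} and to $\WW^{n,p}$, $p>n$, by De~Pascale \cite{DeP}. Pavlica and Zaj\'{\i}\v{c}ek \cite{PZ} treated Lipschitz $\BV_2$ functions in the plane.

Bourgain, Korobkov and Kristensen \cite{BKK1} proved that every $v\in\BV_2(\R^2)$ has the Luzin $N$--property with respect to the Hausdorff content $\Ha^1_\infty$, and deduced the Morse--Sard property. In \cite{BKK2} they obtained both properties for $\BV_n(\R^n)$. Extensions to mappings and to other Hausdorff measures can be found in \cite{HKK,FKR}.

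A quantitative theory was initiated by Yomdin \cite{Y}. It concerns the near--critical sets
$$
Z_\ve=\{x\in\R^n:\ v\text{ is differentiable at }x\text{ and }|\nabla v(x)|<\ve\}.
$$
For a cube $I$ and $v\in\CC^k$, $k>n$, his entropy estimates give $\Le^1(v(I\cap Z_\ve))=O(\ve^{(k-n)/(k-1)})$. At the critical smoothness $k=n$ this bound does not decay, and the theorems listed above state no rate either.

Here we find the optimal rate at the critical smoothness, for every integrability exponent. The main result, Theorem~\ref{main}, says that if $v\in\BV_n(\R^n)$, then for all $E\subset\R^n$ and $\ve>0$
$$
\Le^1(v(E\cap Z_\ve))\le C\ve\,\Ha^1_\infty(E)+\omega(\ve),
\quad\text{where}\quad
\int_0^\infty\omega(\ve)\frac{\mathrm d\ve}{\ve}\le C\|D^nv\|.
$$
Thus on $Z_\ve$ the function obeys the $N$--property estimate of an $\ve$--Lipschitz function, up to an error that is summable over all dyadic $\ve$. In particular $\Le^1(v(I\cap Z_\ve))=o(1/\log\frac1\ve)$. For $n=2$ the inequality follows quickly from the arguments of \cite{PZ,BKK1}. For $n\ge3$ the method of \cite{BKK2} spends the whole mass of $D^nv$ on each single value of $\ve$, and a different proof is needed.

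For $v\in\WW^{n,p}$, $1<p\le\infty$, we prove in Theorem~\ref{thp} that
$$
\int_0^1\Le^1(v(I\cap Z_\ve))\log^{n-1}\frac1\ve\ \frac{\mathrm d\ve}\ve<\infty ,
$$
so the rate improves to $o(1/\log^n\frac1\ve)$. To our knowledge this is new even for $\CC^2$ functions in the plane. Both results are exact: every monotone rate allowed by the respective integral condition is reached by a $\WW^{n,1}$ function, respectively by a $\CC^n$ function (Theorem~\ref{sharp}). Corollary~\ref{level} restates the results in terms of the smallest gradient on a level set. We consider real--valued functions only.

The main new tool is Lemma~\ref{struct}. At each location and scale, a $\BV_n$ function is either almost affine, or it is a polynomial on each side of a thin slab, with errors summable over \emph{all} dyadic cubes. Its proof borrows two ideas. One is to measure non--monotonicity along lines and to identify monotone sets with half--spaces, as Cheeger, Kleiner and Naor do \cite{CKN}. The other is to count the scales at which a function is not homogeneous, as in the quantitative stratification of Cheeger and Naber \cite{CN}. The use of polynomial approximation in Sard--type theorems comes from \cite{Y,BKK2}.

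\section{Preliminaries}

We write $|E|$ for Lebesgue measure, $\Le^1$ for outer Lebesgue measure on $\R$, and $\Ha^1_\infty(E)$ for the infimum of $\sum\operatorname{diam}E_i$ over countable covers of $E$. The space $\BV_n(\R^n)$ consists of those $v\in\WW^{n-1,1}(\R^n)$ for which $D^nv$ is a measure of finite total mass $\|D^nv\|$. We always take the continuous representative. Unless stated otherwise, the constants $C,c>0$ depend only on $n$.

A \emph{polynomial} always has degree at most $n-1$. We freely use the equivalence of norms on polynomials, in particular on overlapping balls of comparable radii. The concentric dilate of a ball or cube $B$ is $\lambda B$, and $\osc(f,S)=\operatorname{diam}f(S)$.

Put $w=\nabla^{n-1}v$. For a ball $B$ of radius $r$ let $w_B$ be the mean of $w$ on $B$, and let
$$
\sigma(B)=\fint_B|w-w_B|,\qquad a(B)=r^{n-1}\sigma(B).
$$
If $B'\subset B$, then $\sigma(B')\le2\sigma(B)|B|/|B'|$. Let $T_B$ be the polynomial with $\int_B\nabla^k(v-T_B)=0$ for $0\le k\le n-1$. Then $\nabla^{n-1}T_B=w_B$, and by Poincar\'e's inequality
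\begin{equation}\label{poin}
r^k\fint_B|\nabla^k(v-T_B)|\le Ca(B),\qquad 0\le k\le n-1 .
\end{equation}

Dyadic cubes are half--open. For such a cube $Q$, with centre $x_Q$ and side $\ell(Q)$, we denote by $Q^{(k)}$ its $k$-th ancestor and set
$$
r_Q=4n\ell(Q),\quad U_Q=B(x_Q,r_Q),\quad R_Q=8nr_Q,\quad B_Q=B(x_Q,R_Q).
$$
Then $U_Q\subset\frac58U_{Q^{(1)}}$, $U_Q\subset\frac12U_{Q^{(k)}}$ for $k\ge2$, and $B_Q\subset B_{Q^{(1)}}$.

The next lemma is essentially due to Yomdin \cite{Y} and Kurdyka \cite{K}.

\begin{lem}\label{poly}
Let $P$ be a polynomial and $U$ a closed ball of radius $r$. Put $\varphi(y)=\min\{|\nabla P(z)|:z\in U,\ P(z)=y\}$, with $\min\emptyset=\infty$. Then $\int_\R\mathrm dy/\varphi(y)\le Cr$, and each set $\{\varphi\le s\}$ is a union of at most $C$ intervals of total length at most $Csr$.
\end{lem}

\begin{proof}
Let $U$ be the unit ball. We use semialgebraic choice and uniform finiteness \cite{vdD}, with the coefficients of $P$ as parameters. They bound the number of intervals. They also give a choice $z(y)$ of the minimizer and a partition of $P(U)$ into at most $C$ points and intervals, on which the coordinates of $z$ are $\CC^1$ and monotone. So $\int|z'|\le C$. Differentiating $P(z(y))=y$ gives $1\le\varphi|z'|$.
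\end{proof}

\section{On images of near--critical sets under $\BV_n$ functions}

This section is devoted to the following theorem.

\begin{ttt}\label{main}
Let $n\ge2$ and $v\in\BV_n(\R^n)$. There is a measurable function $\omega\colon(0,\infty)\to[0,\infty]$ with $\int_0^\infty\omega(\ve)\,\mathrm d\ve/\ve\le C\|D^nv\|$ such that
\begin{equation}\label{mainest}
\Le^1(v(E\cap Z_\ve))\le C\ve\,\Ha^1_\infty(E)+\omega(\ve)
\end{equation}
for every $E\subset\R^n$ and every $\ve>0$.
\end{ttt}

\begin{cor}\label{dini}
If $v\in\BV_n(\R^n)$, then for every cube $I$ and every $t>0$
$$
\int_0^t\Le^1(v(I\cap Z_\ve))\frac{\mathrm d\ve}\ve\le C\bigl(t\,\ell(I)+\|D^nv\|\bigr).
$$
\end{cor}

The corollary contains the Morse--Sard property. Large values of $\ve$ correspond to the $N$--property. Indeed, take $E=Z_\ve\setminus Z_{\ve/2}$ and use Adams' inequality $\int_0^\infty\Ha^1_\infty(\{|\nabla v|\ge t\})\dd t\le C\|D^nv\|$ (see \cite{Ad}; it passes to $\BV_n$ by mollification). This shows that $\Le^1(v(\{|\nabla v|\ge t\}))\to0$ as $t\to\infty$. By \eqref{mainest}, sets of differentiability points with small content then have small images.

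\begin{proof}[Proof of Theorem~\ref{main} for $n=2$]
Let $F$ be a bounded set of finite perimeter with $|\nabla v|\le\ve$ a.e.\ on $F$, and let $\operatorname{Cl}_MF$ be the set of points where $F$ has positive upper density. Then
$$
\Le^1(v(\operatorname{Cl}_MF))\le2\ve\Per F .
$$
This is \cite[Lemmas 3.5 and 3.6]{BKK1}. It is stated there for a sublevel set of $|\nabla v|$, but the proof uses only the properties of $F$ just listed.

We may assume that $E$ is bounded. Given $\delta>0$, cover $E$ by a bounded union $U$ of open discs with $\Per U\le C\Ha^1_\infty(E)+\delta$, and take $F=U\setminus\{|\nabla v|>\ve\}$. By \cite[Lemma 3.2]{BKK1}, $\Ha^1$--almost every point of $E\cap Z_\ve$ lies in $\operatorname{Cl}_MF$. The remaining points have a null image by the $N$--property. So \eqref{mainest} holds with $\omega(\ve)=2\ve\Per\{|\nabla v|>\ve\}$, and the coarea formula gives the bound on $\omega$.
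\end{proof}

This argument also covers the points where one of the half--space differentials of \cite{BKK1} has norm less than $\ve$. From now until the end of Section~3 we assume $n\ge3$. The following lemma is proved in Section~3.

\begin{lem}\label{struct}
Let $v\in\BV_n(\R^n)$, $\eta>0$ and $K=2n+10$. There are a family $\A$ of dyadic cubes and numbers $d_Q\ge0$, indexed by all dyadic cubes, such that $\sum_Qd_Q\le C(n,\eta)\|D^nv\|$ and the following hold.

{\rm(A)} If $Q\in\A$, there is a nonconstant affine function $L_Q$ with
$$\fint_{U_Q}|v-L_Q|+a(U_Q)\le\eta\, r_Q|\nabla L_Q|.$$

{\rm(B)} If $Q\notin\A$, there is a hyperplane $H$ such that for each component $\Omega$ of $\{z\in U_Q:\dist(z,H)>r_Q/100\}$ some polynomial $P$ satisfies $\int_\Omega|v-P|\le r_Q^nd_Q$.

{\rm(C)} If $Q\in\A$ and $a(U_Q)>d_Q$, then $Q^{(1)}\in\A$ and $\sigma(U_Q)\le2^{K/2}\sigma(U_{Q^{(K)}})$.
\end{lem}

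We apply it with a small $\eta=\eta(n)$ chosen below. Call $Q$ \emph{marked} if $Q\notin\A$ or $a(U_Q)\le d_Q$. By (C), the children of a cube outside $\A$ are marked. Every cube has arbitrarily large marked ancestors. Otherwise some unmarked $Q$ would satisfy $\sigma(U_Q)\le2^{iK/2}\sigma(U_{Q^{(iK)}})$ for all $i$. The right side tends to zero because $w\in\LL^1$, whereas $a(U_Q)>0$.

The only \emph{region} of a cube $Q\in\A$ is $U_Q$. The regions of $Q\notin\A$ are the one or two components in (B) that meet $\frac34U_Q$. Every region of $Q$ contains a ball of radius $r_Q/8$. Hence for each region $\Omega'$ of a child of $Q$ we can fix a region $\Omega$ of $Q$, its \emph{predecessor}, such that $\Omega\cap\Omega'$ contains a ball of radius $r_Q/40$.

For a region $\Omega$ of $Q$, let $P_\Omega$ be the $\LL^2(\Omega)$--projection of $v$ onto the polynomials. Then
\begin{equation}\label{proj}
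\sup_{U_Q}|P_\Omega-P|\le C\fint_\Omega|v-P|\quad\text{for every polynomial }P .
\end{equation}
In particular $\fint_\Omega|v-P_\Omega|\le Cd_Q$ if $Q$ is marked. Define
$$
m_\Omega(y)=\min_{z\in\overline U_Q}\Bigl(|\nabla P_\Omega(z)|+\frac{|P_\Omega(z)-y|}{r_Q}\Bigr).
$$
By Lemma~\ref{poly},
\begin{equation}\label{sub}
\Le^1(\{m_\Omega\le s\})\le Csr_Q .
\end{equation}
Suppose that $\Omega'$ is a region of a cube $Q'\subsetneq Q$ and that
\begin{equation}\label{close}
|\nabla(P_\Omega-P_{\Omega'})|+|P_\Omega-P_{\Omega'}|/r_Q\le\delta\quad\text{on }U_{Q'}.
\end{equation}
If $z$ is a minimizer for $m_{\Omega'}(y)$, then, since $r_{Q'}\le r_Q/2$,
\begin{equation}\label{key}
m_\Omega(y)\le m_{\Omega'}(y)+\delta-|P_{\Omega'}(z)-y|/r_Q .
\end{equation}
Let $\mu$ be the measure $\mathrm dy\,\mathrm d\ve/\ve$ on $\R\times(0,\infty)$.

\begin{lem}\label{linkA}
Let $Q'$ be a child of $Q\notin\A$, and let $\Omega'$ be a region of $Q'$ with predecessor $\Omega$. Then the set $X(\Omega')=\{(y,\ve):m_{\Omega'}(y)\le\ve<m_\Omega(y)\}$ satisfies $\mu(X(\Omega'))\le C(d_Q+d_{Q'})$.
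\end{lem}

\begin{proof}
Write $r=r_Q$ and $m'=m_{\Omega'}$. Both cubes are marked, so \eqref{close} holds with $\delta=C(d_Q+d_{Q'})/r$. We may assume $\delta>0$. By \eqref{key},
$$
\mu(X(\Omega'))\le\int_{\{m'<m_\Omega\}}\log\Bigl(1+\frac\delta{m'(y)}\Bigr)\dd y .
$$
By \eqref{sub}, the set $\{m'\le\delta\}$ contributes at most $C\delta r$.

Let $\varphi$ be the function of Lemma~\ref{poly} for $P_{\Omega'}$ on $\overline U_{Q'}$, and put $\psi(y)=\inf_{|y'-y|<\delta r}\varphi(y')$. If $m'(y)<m_\Omega(y)$, then \eqref{key} gives $|P_{\Omega'}(z)-y|<\delta r$, whence $\psi(y)\le m'(y)$. So the set $\{m'>\delta\}$ contributes at most
\begin{align*}
\int_\R\frac{\delta\dd y}{\max(\psi,\delta)}
&=\delta\int_\delta^\infty\Le^1(\{\psi<s\})\frac{\mathrm ds}{s^2}
\le\delta\int_\delta^\infty\bigl(\Le^1(\{\varphi\le s\})+C\delta r\bigr)\frac{\mathrm ds}{s^2}\\
&\le\delta\int_\R\frac{\mathrm dy}{\varphi}+C\delta r\le C\delta r.\qedhere
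\end{align*}
\end{proof}

\begin{lem}\label{linkB}
Let $Q_j\supset\dots\supset Q_i$ be cubes of consecutive generations, with regions $\Omega_j,\dots,\Omega_i$. Suppose that $Q_{j+1},\dots,Q_{i-1}$ are unmarked. Then for $j\le k<i$ the pair $\Omega_k,\Omega_i$ satisfies \eqref{close} with $\delta=\delta_{Q_j}$, where $\delta_Q=C_1a(U_Q)/r_Q$ and $C_1=C_1(n)$.
\end{lem}

\begin{proof}
Write $U_l,r_l,P_l$ for $U_{Q_l},r_{Q_l},P_{\Omega_l}$. Iterating (C) gives $\sigma(U_l)\le C2^{(l-j)/2}\sigma(U_j)$ for $j\le l<i$. As $n\ge3$, it follows that
$$a(U_l)/r_l\le C2^{-(l-j)/2}a(U_j)/r_j.$$
Comparing $P_l$ and $P_{l+1}$ with $T_{U_l}$ by \eqref{poin} and \eqref{proj}, we get $|P_{l+1}-P_l|+r_l|\nabla(P_{l+1}-P_l)|\le Ca(U_l)$ on $U_l$. Now sum over $k\le l<i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $n\ge3$]
For $Q\in\A$ put $\gamma_Q=|\nabla L_Q|$. By (A) and \eqref{proj} we can fix $\eta=\eta(n)$ so small that
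\begin{equation}\label{hole}
\gamma_Q/2\le|\nabla P_{U_Q}|\le2\gamma_Q\ \text{ on }U_Q,\qquad\delta_Q\le\gamma_Q/4 .
\end{equation}
For marked $Q\in\A$, let $X(Q)$ be the set of $(y,\ve)$ with
$$
\dist\bigl(y,P_{U_Q}(\overline U_Q)\bigr)\le2\delta_Qr_Q,\qquad m_{U_Q}(y)-\delta_Q\le\ve\le m_{U_Q}(y).
$$
Here $y$ ranges over an interval of length at most $C\gamma_Qr_Q$, and $m_{U_Q}\ge\gamma_Q/2$. Hence $\mu(X(Q))\le C\delta_Qr_Q\le Cd_Q$. Let $X$ be the union of all the sets $X(Q)$ and $X(\Omega')$. Put $X_\ve=\{y:(y,\ve)\in X\}$ and $\omega(\ve)=\Le^1(X_\ve)$. Then
$$\int_0^\infty\omega(\ve)\frac{\mathrm d\ve}\ve=\mu(X)\le C\|D^nv\|.$$

\noindent{\bf Claim.} If $Q$ is dyadic, $x\in Q\cap Z_\ve$ and $y=v(x)\notin X_\ve$, then $m_\Omega(y)\le2\ve$ for some region $\Omega$ of $Q$.

\medskip
Let $Q_j\ni x$ be the dyadic cube of side $2^{-j}$. Take $J$ large, choose a region $\Omega_J$ of $Q_J$, and let $\Omega_j$, $j<J$, be its successive predecessors. Write $m_j=m_{\Omega_j}(y)$. Apply \eqref{proj} to the first order Taylor polynomial of $v$ at $x$. It shows that $m_J\le\ve$ when $J$ is large.

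Call $j\le J$ principal if $j=J$ or $Q_j$ is marked. Let $j<i$ be consecutive principal indices with $m_i\le\ve$. If $Q_j\notin\A$, then $i=j+1$, and $m_j\le\ve$ because $(y,\ve)\notin X(\Omega_i)$.

If $Q_j\in\A$, we use Lemma~\ref{linkB} with $\delta=\delta_{Q_j}$. Were $m_j>\ve$, then \eqref{key} would give $m_j-\delta\le\ve$ and $|P_{\Omega_i}(z)-y|<\delta r_{Q_j}$, so that $(y,\ve)\in X(Q_j)$. Thus again $m_j\le\ve$. Moreover, \eqref{hole} gives $m_i\ge\gamma_{Q_j}/2-\delta\ge\delta$. So $m_k\le m_i+\delta\le2\ve$ for $j<k<i$.

The principal indices are unbounded below, and the Claim follows by induction.

By the Claim and \eqref{sub}, $\Le^1(v(Q\cap Z_\ve)\setminus X_\ve)\le C\ve\ell(Q)$ for every dyadic $Q$. A set of diameter $d>0$ is covered by $2^n$ dyadic cubes of side at most $2d$. Summing over a cover of $E$ yields \eqref{mainest}.
\end{proof}

\section{On polynomial approximation outside thin slabs}

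We now prove Lemma~\ref{struct}. Until the last step of the proof, $v\in\CC^\infty_0(\R^n)$. Four auxiliary lemmas come first. Put
$$
\Delta(p,h)=|w(p+h)-w(p)|+|w(p)-w(p-h)|-|w(p+h)-w(p-h)|\ge0,
$$
and for a ball $B$ of radius $r$ let $\D(B)=\fint_B\fint_{|h|<r}\Delta(p,h)\dd h\dd p$. If $B'\subset B$, then $\D(B')\le(|B|/|B'|)^2\D(B)$.

\begin{lem}\label{def}
{\rm(i)} $\sum_QR_Q^{n-1}\D(B_Q)\le C\|\nabla w\|_{\LL^1}$.

{\rm(ii)} If $|\{p\in2B:|w(p)-\xi|>t\}|\le|B|/4$, then $\fint_B(|w-\xi|-2t)_+\le\D(B)$.

{\rm(iii)} Let $\sigma(B)>4\D(B)$. Then
\begin{equation}\label{robust}
|\{p\in2B:|w(p)-\xi|>\sigma(B)/8\}|>|B|/4\quad\text{for every }\xi .
\end{equation}
Moreover, let $\Pi$ be a cube of side $4r$ concentric with $B$, of any orientation. Then for one of its edge directions, the lines $l$ in that direction with $\osc(w,l\cap\Pi)\ge\sigma(B)/(8n)$ form a set of $(n-1)$--measure at least $cr^{n-1}$.
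\end{lem}

\begin{proof}
(i) Let $G(R)=R^{-1}\fint_{|h|<R}\|w(\cdot+h)-w\|_{\LL^1}\dd h$, so $0\le G\le\|\nabla w\|_{\LL^1}$. By bounded overlap, the cubes with $R_Q=R$ contribute at most
$$CR^{-1}\fint_{|h|<R}\int_{\R^n}\Delta\dd p\dd h=2C\bigl(G(R)-G(2R)\bigr).$$
These terms telescope.

(ii) Fix $p\in B$. For at least half of the vectors $|h|<r$ we have $|w(p\pm h)-\xi|\le t$ for both signs. For these, $2|w(p)-\xi|\le\Delta(p,h)+4t$. Average in $h$ and then in $p$.

(iii) If \eqref{robust} failed, (ii) would give $\sigma(B)\le2\fint_B|w-\xi|\le\sigma(B)/2+2\D(B)<\sigma(B)$. By \eqref{robust}, independent uniform points $p,q\in\Pi$ satisfy $|w(p)-w(q)|>\sigma(B)/8$ with probability at least $c$. Pass from $p$ to $q$ by changing one coordinate of $\Pi$ at a time. One of the $n$ steps changes $w$ by more than $\sigma(B)/(8n)$ with probability at least $c/n$, and the line of this step is uniformly distributed.
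\end{proof}

We shall twice use the following remark. If $w$ moves a distance $t$ from its initial value along a segment $S$, then
\begin{equation}\label{path}
\int_{S\cap\{|w|\ge t/4\}}|w'|\ge t/2 .
\end{equation}
Indeed, on $\{|w|<t/4\}$ the distance from the initial value stays in an interval of length $t/2$.

\begin{lem}\label{part}
Let $b$ and $B$ be balls of radii $s$ and $R$, with $2\sqrt n\,b\subset B$ and $R\le8000n^2s$. If $\sigma(b)>4\D(b)$, there is a Borel set $Y\subset2\sqrt n\,b$ with $\int_Y|\nabla w|\ge c\,a(b)$ on which
$$
|w|\ge c\,\sigma(b),\qquad R^k|\nabla^k(v-T_B)|\le Ca(B)\quad(1\le k\le n-1).
$$
\end{lem}

\begin{proof}
Take a cube $\Pi$ and the lines of Lemma~\ref{def}(iii) for $b$. By \eqref{poin} and Chebyshev's inequality, on at least half of these lines
$$R^k\fint_{l\cap\Pi}|\nabla^k(v-T_B)|\le Ca(B)\quad\text{for all }k\le n-1.$$
Integrating along $l$, we get the required pointwise bound on $l\cap\Pi$ for $k\le n-2$. There is also a point $p\in l\cap\Pi$ with $|w(p)-w_B|\le C\sigma(B)$. Follow $l\cap\Pi$ from $p$, in a suitable direction, until $|w-w(p)|$ first equals $t=\sigma(b)/(16n)$. Since $t\le C\sigma(B)$, the bound for $k=n-1$ holds on this segment. Apply \eqref{path} and integrate over the lines.
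\end{proof}

For $\Lambda\ge1$ define
$$
\beta_\Lambda(p,h)=\min\{\osc(w,[p-h,p]),\ \osc(w,[p,p+h])\}
$$
if $|w(p)|\le\Lambda\osc(w,[p-h,p+h])$, and $\beta_\Lambda(p,h)=0$ otherwise.

\begin{lem}\label{branch}
$\displaystyle\int_{\R^n}\int_{\R^n}\beta_\Lambda(p,h)|h|^{-n-1}\dd p\dd h\le C(n,\Lambda)\|\nabla w\|_{\LL^1}$.
\end{lem}

\begin{proof}
Restrict $w$ to a line, and write $\beta(I)=\beta_\Lambda(p,h)$ for $I=[p-h,p+h]$. It suffices to prove $\sum_I\beta(I)\le C(\Lambda)\int|w'|$, where $I$ runs over any translated and dilated dyadic grid. Averaging over the grids then gives $\iint\beta_\Lambda h^{-2}\dd p\dd h\le C(\Lambda)\int|w'|$ on the line, and integration over all lines gives the lemma.

Let $\delta=\beta(I)>0$, and let $I'$ be a half of $I$ with $\osc(w,I')=\delta$. Suppose first that $|w(p)|>(2\Lambda+1)\delta$. Then every $x\in I'$ satisfies
$$
\osc(w,I')<|w(x)|/(2\Lambda)\le\osc(w,I).
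$$
For almost every $x$ this determines $I$. So these halves $I'$ do not overlap, and such intervals contribute at most $\int|w'|$.

Now suppose that $|w(p)|\le(2\Lambda+1)\delta$ and $2^k\le\delta<2^{k+1}$. Let $\nu_k$ be the measure $|w'|\dd x$ restricted to $\{2^{k-3}\le|w|\le(4\Lambda+3)2^k\}$. In each half of $I$, follow $w$ from $p$ until it has first moved by $2^{k-1}$. By \eqref{path}, both halves have $\nu_k$--measure at least $2^{k-2}$. Among the halves of $N$ distinct dyadic intervals there are $N+1$ that do not overlap. Hence there are at most $2^{2-k}\|\nu_k\|$ such intervals. In total they contribute at most $8\sum_k\|\nu_k\|\le C(\Lambda)\int|w'|$.
\end{proof}

\begin{lem}\label{jump}
Let $M,\tau>0$ and $N\in\mathbb N$. There is $\kappa\in(0,\frac1{16}]$ with the following property. Let $W\colon\R^n\to\R^N$ be continuous with $|W|\le M$. Suppose that the pairs $(p,h)\in B(0,3)\times B(0,1)$ with
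\begin{equation}\label{bad}
\osc(W,[p-h,p])\ge\kappa\quad\text{and}\quad\osc(W,[p,p+h])\ge\kappa
\end{equation}
form a set of measure at most $\kappa$. Then there is a function $W_0$, constant on each side of some hyperplane, with $|B(0,1)\cap\{|W-W_0|>\frac1{100}\}|\le\tau$.
\end{lem}

\begin{proof}
Let $W_i$ satisfy the hypothesis with $\kappa_i\to0$, and put $B=B(0,1)$. We show that a subsequence converges in $\LL^1(B)$ to a function of the form $W_0$.

Fix $m\in\mathbb N$. For $|p|<2$ and $|h|<1$ consider the $m$ increments of $W_i$ between consecutive points $p+kh/m$, $0\le k\le m$. If two of them have norm at least $\kappa_i$, then some pair $(p+kh/m,h)$ satisfies \eqref{bad}. So, outside a set of $(p,h)$ of measure at most $m\kappa_i$, the norms add up to at most $2M+m\kappa_i$. Consequently
$$
\limsup_{i\to\infty}\int_{|h|<1}\int_B|W_i(p+h/m)-W_i(p)|\dd p\dd h\le CM/m .
$$
The averages of the $W_i$ over balls of radius $1/m$ are equi--Lipschitz. Hence a subsequence of $W_i$ converges in $\LL^1(B)$ and a.e.\ to some $W$. The limit satisfies $W(\frac{x+z}2)\in\{W(x),W(z)\}$ for a.e.\ $(x,z)\in B\times B$.

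Let $F\subset B$ be the preimage under $W$ of a Borel set. The set $G=\{p:|F\cap(2p-F)|>0\}$ is open and contains all density points of $F$. By Fubini's theorem almost all of its points are in $F$. Thus $G=F$ a.e. It follows that $G$ is midpoint convex, hence convex. The same applies to $B\setminus F$. So $F$ is a.e.\ a cap, that is, the intersection of $B$ with a half--space.

Finally, $B$ is not a disjoint union of three caps of positive measure: the flat face of the first would share its hyperplane with the face of another, and these two caps would fill $B$. So $W$ takes at most two values and has the required form.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{struct}]
We use parameters $\eta_0,\vartheta,\Lambda,\Lambda',\Gamma$, chosen in this order and depending only on $n$ and $\eta$. The sign $\lesssim$ allows constants that depend on them.

\smallskip\noindent{\bf Step 1. Definitions.}
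Fix $Q$ and write $B=B_Q$, $R=R_Q$, $r=r_Q$, $T=T_B$. Put $N_k(x)=R^k|\nabla^kT(x)|$ and
$$
A_1=\max_{1\le k\le n-1}\max_{\overline B}N_k,\qquad A_2=\max_{2\le k\le n-1}\max_{\overline B}N_k .
$$
Note that $|N_1-N_1(x_Q)|\le A_2$ on $B$. We let $Q\in\A$ if
\begin{equation}\label{defA}
N_1(x_Q)>0\quad\text{and}\quad A_2+a(B)\le\eta_0N_1(x_Q).
\end{equation}
For small $\eta_0\le\frac12$, (A) holds with $L_Q$ the affine part of $T$ at $x_Q$.

Let $\mathcal B_Q$ be the mean of $\beta_{\Lambda'}(p,h)$ over $p\in60nB$ and $|h|<20nR$. Let $Y_R$ be the set of points $x$ such that, for some $1\le k<l\le n-1$,
$$
0<\Gamma^{-1}R^k|\nabla^kv(x)|\le R^l|\nabla^lv(x)|\le\Gamma R^k|\nabla^kv(x)| .
$$
Each point lies in $Y_R$ for at most $C(n,\Gamma)$ generations. Put
$$
e_Q=R^{n-1}\bigl(\D(B)+\mathcal B_Q\bigr)+\int_{B\cap Y_R}|\nabla w| .
$$
By Lemmas~\ref{def}(i) and~\ref{branch}, $\sum_Qe_Q\lesssim\|\nabla w\|_{\LL^1}$. For $z\in U_Q$ let $b_z=B(z,r/(1000n))$, so that $2\sqrt n\,b_z\subset B(z,r/500)$.

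\medskip\noindent{\bf Claim.} Let $Q\notin\A$. Then

(a) there is a hyperplane $H$ such that $a(b_z)\lesssim e_Q$ for all $z\in U_Q$ with $\dist(z,H)>r/100$;

(b) $a(U_{Q'})\lesssim e_Q$ for every child $Q'\in\A$ of $Q$.

\medskip
We make two remarks. First, suppose $a(b_z)\lesssim e_Q$ for all $z$ in a convex set $\Omega\subset U_Q$. Any two of these balls are joined by a bounded chain of such balls with definite overlaps. So by \eqref{poin} one polynomial $P$ satisfies
\begin{equation}\label{chain}
\int_\Omega\bigl(|v-P|+r^{n-1}|w-\nabla^{n-1}P|\bigr)\lesssim r^ne_Q .
\end{equation}
With $\Omega=U_{Q'}$ this gives (b). Second, if a ball $b\subset B$ of comparable radius has $\sigma(b)\le4\D(b)$, then $a(b)\lesssim e_Q$. So whenever we estimate $a(b)$ we may assume $\sigma(b)>4\D(b)$.

\smallskip\noindent{\bf Step 2. Proof of the Claim when $A_1>\Lambda a(B)$.}
We have $A_1\le N_1(x_Q)+A_2$. As \eqref{defA} fails, $A_2\ge\eta_0A_1/4$ provided $\Lambda\ge2/\eta_0$. Hence $\max_{k\ge2}N_k\ge c\eta_0A_1$ everywhere on $\overline B$. Let $S$ be the set of $x\in\overline B$ at which $N_k(x)\ge\vartheta A_1$ for at most one $k\in\{1,\dots,n-1\}$. If $\vartheta\le c\eta_0$, then
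\begin{equation}\label{onS}
N_1<\vartheta A_1\quad\text{on }S .
\end{equation}

For small $\vartheta=\vartheta(n,\eta_0)$, the set $S$ lies within $r/200$ of a hyperplane $H$. To see this, normalize $B$ to the unit ball and $A_1$ to $1$. Consider a sequence of polynomials $T_i$ with $A_2\ge\eta_0/4$, and numbers $\vartheta_i\to0$. Modulo constants, a subsequence converges to a polynomial $T_\infty$ of degree $d\ge2$. For large $i$ we have $|\nabla^dT_i|\ge\vartheta_i$ on $\overline B$, so $|\nabla^{d-1}T_i|<\vartheta_i$ on $S_i$. Thus the sets $S_i$ accumulate only on the zero set of the nonconstant affine map $\nabla^{d-1}T_\infty$.

Suppose that $2\sqrt n\,b_z$ misses $S$, and apply Lemma~\ref{part} to $b_z$ and $B$. If $\Lambda\ge C/\vartheta$, then at each point of $Y$ two of the numbers $R^k|\nabla^kv|$ lie in $[\vartheta A_1/2,2A_1]$. So $Y\subset Y_R$ for $\Gamma\ge4/\vartheta$, and $a(b_z)\lesssim e_Q$. This proves (a).

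Let $Q'\in\A$ be a child of $Q$. Put $T'=T_{B_{Q'}}$ and $\gamma=|\nabla T'(x_{Q'})|$. By \eqref{poin},
\begin{equation}\label{TT}
R^k|\nabla^k(T-T')|\le Ca(B)\quad\text{on }B .
\end{equation}
By \eqref{defA} for $Q'$, we have $R^k|\nabla^kT'|\le CR\gamma$ on $B$ for $k\ge1$, and $|\nabla T'|\ge\gamma/2$ on $B_{Q'}$. For large $\Lambda$ it follows that $A_1\le CR\gamma$, and then that $N_1\ge c_1A_1$ on $B_{Q'}$, where $c_1=c_1(n)$. Taking $\vartheta\le c_1$, we see from \eqref{onS} that $S$ misses $B_{Q'}$. So $a(b_z)\lesssim e_Q$ for all $z\in U_{Q'}$, and (b) follows. We now fix $\vartheta$ and $\Lambda$.

\smallskip\noindent{\bf Step 3. Proof of the Claim when $A_1\le\Lambda a(B)$.}
Write $\sigma=\sigma(B)$. Since $N_{n-1}=R^{n-1}|w_B|$, we have $|w_B|\le\Lambda\sigma$. The Claim is trivial if $a(B)\lesssim e_Q$. In particular we may assume \eqref{robust}.

Let $M=\Lambda+3$, let $\Phi$ be the radial retraction onto the closed ball of radius $M$, and put $W=\Phi(w/\sigma)$. Take $\kappa$ from Lemma~\ref{jump} for a small $\tau=\tau(n)$, and set $\Lambda'=4M/\kappa$. The map $\Phi$ is $1$--Lipschitz and satisfies $|\xi|\,|\Phi(\xi)-\Phi(\xi')|\le2M|\xi-\xi'|$. Therefore
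\begin{equation}\label{cond}
\osc(W,[p-h,p+h])\ge\kappa\ \Longrightarrow\ |w(p)|\le\Lambda'\osc(w,[p-h,p+h]).
\end{equation}
Apply Lemma~\ref{jump}, rescaled to the ball $20nB$. If its hypothesis fails, then $\sigma\lesssim\mathcal B_Q$ by \eqref{cond}, and we are done. Otherwise there are a hyperplane $H$, constants $\xi_\pm$ and a set $G$ with $|G|\le C\tau R^n$, such that $|W-\xi_\pm|\le\frac1{100}$ on the two sides of $H$ in $20nB\setminus G$.

We assert that $H$ meets $2B$ and that $|\xi_+-\xi_-|\ge\frac1{10}$. If not, then $|W-\xi|\le0.11$ on $2B\setminus G$ for one constant $\xi$. On half of $B$ we have $|w|\le(\Lambda+2)\sigma$, so $|\xi|\le\Lambda+2.11$. Then $|W|<M$, and hence $W=w/\sigma$, on $2B\setminus G$. This contradicts \eqref{robust}. Thus
\begin{equation}\label{gap}
|w(q_1)-w(q_2)|\ge\sigma|W(q_1)-W(q_2)|\ge\sigma/16
\end{equation}
whenever $q_1,q_2\in20nB\setminus G$ lie on opposite sides of $H$.

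To prove (a), let $\dist(z,H)>r/100$, and let $\nu$ be a unit normal of $H$. The orthonormal frames whose vectors $e$ all satisfy $|e\cdot\nu|\ge1/(2\sqrt n)$ have Haar measure at least $c$. For such a frame apply Lemma~\ref{def}(iii) to $b_z$ and the corresponding cube $\Pi$. Orient the resulting direction $e$ towards $H$. Since $\dist(\Pi,H)\ge r/125$, each of the lines meets $H$ at a distance between $r/125$ and $6\sqrt nR$ after leaving $\Pi$. If $\tau$ is small, at least half of the lines contain points $q_1,q_2\notin G$ placed as follows: $q_1$ lies at a distance in $(r/250,r/125)$ after the exit from $\Pi$, and $q_2$ lies within distance $r$ beyond $H$.

On such a line let $p$ lie within $r/250$ after the exit from $\Pi$, and let $10nR<t<20nR$. Then $[p-te,p]$ contains the part of the line in $\Pi$, and $[p,p+te]$ contains $q_1$ and $q_2$. By \eqref{cond} and \eqref{gap},
$$
\beta_{\Lambda'}(p,te)\ge\min\{\sigma(b_z)/(8n),\ \sigma/16\}\ge c\,\sigma(b_z).
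$$
Integrating over $p$, $t$, the lines and the frames, we get $\mathcal B_Q\ge c\,\sigma(b_z)$. This proves (a).

Let $Q'\in\A$ be a child. If $H$ misses $2U_{Q'}$, then (b) follows from (a) and \eqref{chain}. Otherwise each side of $H$ contains a fixed fraction of $b=4U_{Q'}$, so $\sigma(b)\ge c\sigma$ by \eqref{gap}. Apply Lemma~\ref{part} to $b$ and $B_{Q'}$, and define $\gamma$ as in Step~2. By \eqref{defA} for $Q'$, with $\eta_0$ small in terms of $n$, we have on $Y$
$$
\gamma/2\le|\nabla v|\le2\gamma,\qquad c\,a(B)\le R^{n-1}|w|\le CR\gamma .
$$
Also $R\gamma\le(\Lambda+C)a(B)$ by \eqref{TT}. So $R|\nabla v|$ and $R^{n-1}|\nabla^{n-1}v|$ are comparable on $Y$. As $n-1>1$, we get $Y\subset Y_R$ for large $\Gamma$. Hence $a(b)\lesssim e_Q$, which gives (b).

\smallskip\noindent{\bf Step 4. Conclusion for smooth $v$.}
Put $d_Q=C_2(e_Q+e_{Q^{(1)}}+e_{Q^{(K)}})$, with $C_2=C_2(n,\eta)$ large. Then (B) follows from (a) and \eqref{chain}, and the first assertion of (C) follows from (b). For the second, let $U=U_{Q^{(K)}}$. Apply Lemma~\ref{def}(ii) to the ball $\frac12U\supset U_Q$, with $\xi=w_U$ and $t=2^{n+2}\sigma(U)$. This gives
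$$
\sigma(U_Q)\le2^{n+4}\sigma(U)+C\D(B_{Q^{(K)}}).
$$
So $\sigma(U_Q)>2^{n+5}\sigma(U)=2^{K/2}\sigma(U)$ forces $a(U_Q)\le d_Q$.

\smallskip\noindent{\bf Step 5. The general case.}
We may assume that $\eta$ is small. For $v\in\BV_n(\R^n)$ take $v_i\in\CC_0^\infty$ with $v_i\to v$ in $\WW^{n-1,1}$ and $\limsup\|\nabla^nv_i\|_{\LL^1}\le\|D^nv\|$. Consider the objects constructed for $v_i$. For fixed $Q$, the functions $L_Q$ stay bounded by (A), and the hyperplanes may be taken to meet $2\overline U_Q$. Pass to a diagonal subsequence along which, for every $Q$, membership in $\A$ is eventually constant and $d_Q$ and $L_Q$ (or $H$) converge.

Fatou's lemma gives the bound for $\sum d_Q$. The inequalities in (A)--(C) pass to the limit; in (B) the polynomials stay bounded for each nonempty limiting component. If a limit $L_Q$ is constant, then $v$ is constant on $U_Q$. We remove such cubes from $\A$, and (B) is trivial for them. Property (C) survives, because the parent of a cube with $a(U_Q)>0$ is not removed.
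\end{proof}

\section{Sard--type theorem for $\WW^{n,p}$ functions with $p>1$}

From now on $n\ge2$ is arbitrary again.

\begin{ttt}\label{thp}
Let $1<p\le\infty$ and $v\in\WW^{n,p}(\R^n)$, with $\|\nabla^nv\|_{\LL^p}\le1$. Then for every unit cube $I$
$$
\int_0^1\Le^1(v(I\cap Z_\ve))\log^{n-1}\frac1\ve\ \frac{\mathrm d\ve}\ve\le C(n,p).
$$
\end{ttt}

After multiplication by a cut--off function, the theorem applies locally to every $\CC^n$ function. The power of the logarithm comes from the Sobolev inequality, through the following lemma.

\begin{lem}\label{flat}
Let $I$ be a unit cube and let $\tau\ge\dist(\cdot,I)$ be $1$--Lipschitz on $\R^n$. Let $u\in\CC^1(\R^n)$ satisfy $|\nabla u|\le C\tau^{n-1}$. Put $\psi_y=|u-y|+\tau^n$ and $g(y)=\min_{\R^n}\psi_y$. Then $\int_\R(\log^+(2/g))^n\dd y\le C$.
\end{lem}

\begin{proof}
Replace $g$ by $\max(g,g_0)$ with $g_0>0$. The bound will not depend on $g_0$. Put $\theta=(n-1)/n$ and
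$$
f(y,h)=|\{\psi_y<h\}|,\qquad L_k(y,h)=\int_{y-h}^{y+h}\Bigl(\log^+\frac hg\Bigr)^k .
$$
We have $|\nabla\psi_y|\le C\tau^{n-1}$. If $L_n(y,h)>0$, then $\psi_y<2h$ at some point, and so $\psi_y<4h$ on a ball of radius $ch^{1/n}$. Thus $f(y,4h)\ge ch$ in this case. Hence there is a smallest finite $A$ with
$$
L_n(y,h)\le Af(y,4h)\qquad(y\in\R,\ 0<h\le2).
$$

The Sobolev inequality for $(8s-\psi_z)_+$ gives $sf(z,4s)^\theta\le C\int_{\{\psi_z<8s\}}\tau^{n-1}$. Together with H\"older's inequality this yields, for $s\le2$,
\begin{equation}\label{sob}
L_{n-1}(z,s)\le Cs^{1/n}\bigl(Af(z,4s)\bigr)^\theta\le CA^\theta s^{-\theta}\int_{\{\psi_z<8s\}}\tau^{n-1}\dd x .
\end{equation}
Let $L_n(y,h)>0$, and write
$$
L_n(y,h)=n\int_0^h\int_{y-h}^{y+h}\Bigl(\log^+\frac s{g(y')}\Bigr)^{n-1}\dd y'\,\frac{\mathrm ds}s .
$$
The range $s>h/4$ contributes at most $CL_{n-1}(y,h)\le CA^\theta f(y,4h)$. Here we used the first inequality in \eqref{sob} and $h\le Cf(y,4h)$. The range $s\le h/4$ contributes at most
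$$
C\int_0^{h/4}\!\!\int_{y-2h}^{y+2h}L_{n-1}(z,s)\dd z\,\frac{\mathrm ds}{s^2}
\le CA^\theta\int_0^{h/4}\!\!\int_{y-2h}^{y+2h}\!\int_{\{\psi_z<8s\}}\tau^{n-1}\dd x\dd z\,\frac{\mathrm ds}{s^{2+\theta}} .
$$
Every $x$ occurring here has $\psi_y(x)<4h$. For fixed $x$ we have $s>\tau(x)^n/8$, and $z$ ranges over an interval of length at most $16s$. Since $\tau^{n-1}\int_{\tau^n/8}^\infty s^{-1-\theta}\dd s\le C$, this contribution is also at most $CA^\theta f(y,4h)$.

Therefore $A\le CA^\theta$, that is, $A\le C$. Finally,
$$
4\int_\R\Bigl(\log^+\frac2g\Bigr)^n=\int_\R L_n(y,2)\dd y\le C\int_\R f(y,8)\dd y\le C|\{\tau^n<8\}|\le C.\qedhere
$$
\end{proof}

\begin{lem}\label{infty}
Let $u\in\CC^{n-1,1}_{\rm loc}(\R^n)$ with $|\nabla^nu|\le\lambda$ a.e., and let $I$ be a closed cube. Put
$$
\rho_I(y)=\inf\{t>0:\ |\nabla u(x)|\le\lambda t^{n-1}\text{ and }|u(x)-y|\le\lambda t^n\text{ for some }x\in I\}.
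$$
Then $\int_\R\bigl(\log^+(\ell(I)/\rho_I)\bigr)^n\dd y\le C\lambda|I|$.
\end{lem}

\begin{proof}
By scaling, $\lambda=\ell(I)=1$. We must bound $\int_0^1\Le^1(\{\rho_I<t\})\log^{n-1}(1/t)\,\mathrm dt/t$. Put
$$
F(x)=\max_{1\le k\le n-1}|\nabla^ku(x)|^{1/(n-k)},\qquad\tau(x)=\min_{z\in I}\bigl(F(z)+|x-z|\bigr).
$$
Taylor's formula gives $F\le C\tau$, so Lemma~\ref{flat} applies. Let $\rho_I(y)<t<1$, and take $x\in I$ with $|\nabla u(x)|\le t^{n-1}$ and $|u(x)-y|\le t^n$. If $F(x)\le\sqrt t$, then $g(y)\le2t$. These values $y$ are controlled by Lemma~\ref{flat}. It suffices to show that the other values form a set of measure at most $Ct^{1/(4n)}$.

Let $S=\{x\in I:|\nabla u(x)|\le t^{n-1},\ F(x)>\sqrt t\}$. Cover $I$ by at most $Cs^{-n}$ cubes $Q$ of side $s=t^{3/4}$. If $Q$ meets $S$, let $P$ be the Taylor polynomial of $u$ at a point of $Q\cap S$, and let $G=\max_{3Q}|\nabla P|$. For some $1\le k\le n-1$,
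$$G\ge cs^{k-1}t^{(n-k)/2}\ge cs^{n-1}t^{-1/4}.$$
On $Q\cap S$ we have $|\nabla P|\le Cs^{n-1}$, and on $3Q$ we have $|\nabla^2P|\le CG/s$. So $|\nabla P|\le Ct^{1/4}G$ on the $t$--neighbourhood of $Q\cap S$.

By the Remez inequality \cite{BG}, a nonzero polynomial $q$ satisfies $|q|\le\delta\max|q|$ on at most a fraction $C\delta^{1/n}$ of a cube. So this neighbourhood has measure at most $Ct^{1/(4n)}s^n$. Hence $S$ is covered by $Ct^{1/(4n)-n}$ balls of radius $2t$. Apply Lemma~\ref{poly} to the Taylor polynomial of $u$ on each ball. It shows that each ball accounts for a set of values $y$ of measure at most $Ct^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thp}]
The case $p=\infty$ is contained in Lemma~\ref{infty}. For $p<\infty$ we use the truncation of Calder\'on and Zygmund \cite{CZ}. Constants may now depend on $p$.

For $j\ge1$ let $O_j$ be the open set where the maximal function of $|\nabla^nv|$ exceeds $2^j$, and let $t_j=\dist(\cdot,\R^n\setminus O_j)$. Then $|O_j|\le C2^{-jp}$. If $z\notin O_j$ and $B=B(z,r)$, the embedding of $\WW^{n,1}$ into the continuous functions gives $\sup_B|v-T_B|\le C2^jr^n$. Summing over dyadic radii, we see that $T_B$ converges as $r\to0$ to a polynomial $T_z$ with $|v(x)-T_z(x)|\le C2^j|x-z|^n$. Whitney's extension theorem provides $u_j\in\CC^{n-1,1}_{\rm loc}$ with $|\nabla^nu_j|\le C2^j$ and with Taylor polynomial $T_z$ at each $z\notin O_j$. Consequently
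\begin{equation}\label{trunc}
|v-u_j|\le C2^jt_j^n,\qquad|\nabla u_{j+1}-\nabla u_j|\le C2^jt_j^{n-1}.
\end{equation}

Put $\alpha=(p-1)/2$, $\lambda_j=2^{(1+\alpha)j}$, $t_0=1$ and $\delta_j=\lambda_jt_j^{n-1}$. Then $\lambda_j|O_j|\le C2^{-\alpha j}$. Dilating the Whitney cubes of $O_j$ by a fixed factor, we get a family $\mathcal W_j$ of total volume at most $C|O_j|$, such that each $x\in O_j$ lies in some $Q\in\mathcal W_j$ with $\ell(Q)\ge t_j(x)$. Let $\mathcal W_0=\{I\}$. Define $\rho_Q$, for $Q\in\mathcal W_j$, as in Lemma~\ref{infty} with $u=u_{j+1}$ and $\lambda=C_3\lambda_j$, where $C_3$ is large. Put
$$
f_j=\sup_{Q\in\mathcal W_j}\log^+\frac{\ell(Q)}{\rho_Q},\qquad f=(n-1)\sum_{j\ge0}f_j .
$$
By Lemma~\ref{infty}, $\int f_j^n\le C2^{-\alpha j}$, so $\|f\|_{\LL^n}\le C$. It remains to show that $f\ge\log(1/\ve)$ almost everywhere on $v(I\cap Z_\ve)$.

For $s>0$ and $j\ge1$, the set $\{\delta_j>s\}$ is covered by the cubes $Q\in\mathcal W_j$ with $\lambda_j\ell(Q)^{n-1}>s$. Their sides add up to at most $C2^{-\alpha j}/s$. So $\delta_j(x)\to0$ outside an $\Ha^1$--null set. The differentiability points in this null set have a null image.

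Let then $x\in I\cap Z_\ve$ with $\delta_j(x)\to0$, and put $y=v(x)$. We have $\nabla u_j(x)\to\nabla v(x)$. This is clear if $t_j(x)=0$ for some $j$. Otherwise $t_j(x)\to0$, and we compare $v$ with the Taylor polynomial of $u_j$ on $B(x,t_j(x))$. By \eqref{trunc} this gives $|\nabla u_j(x)-\nabla v(x)|\le C\delta_j(x)+o(1)$.

Put $\ve_j=\max\{\ve,\sup_{i\ge j}\delta_i(x)\}$. Then $\ve_0\ge1$, and $\ve_j=\ve$ for large $j$. Fix $j$ and define $t$ by $\lambda_jt^{n-1}=\ve_{j+1}$. Then $t\ge t_{j+1}(x)$, and \eqref{trunc} gives
$$
|\nabla u_{j+1}(x)|\le\ve+C\sum_{i>j}2^{-\alpha i}\delta_i(x)\le C\lambda_jt^{n-1},\qquad|u_{j+1}(x)-y|\le C\lambda_jt^n .
$$
So $\rho_Q(y)\le t$ for every $Q\in\mathcal W_j$ containing $x$. Therefore
$$
\log\frac{\ve_j}{\ve_{j+1}}=\log^+\frac{\delta_j(x)}{\ve_{j+1}}=(n-1)\log^+\frac{t_j(x)}t\le(n-1)f_j(y).
$$
Summing over $j$, we obtain $\log(1/\ve)\le f(y)$.
\end{proof}

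\section{Application to the level sets, and sharpness}

For a cube $I$ let $m(y)$ be the infimum of $|\nabla v|$ over the differentiability points in $I\cap v^{-1}(y)$. Then $\{m<\ve\}=v(I\cap Z_\ve)$. This set is analytic, hence measurable, and it increases with $\ve$. So Corollary~\ref{dini}, Theorem~\ref{thp} and Fubini's theorem give the following.

\begin{cor}\label{level}
Let $q=1$ if $v\in\BV_n(\R^n)$, and $q=n$ if $v\in\WW^{n,p}_{\rm loc}(\R^n)$ with $p>1$. Then $\log^+(1/m)\in\LL^q(\R)$, and $\Le^1(v(I\cap Z_\ve))=o(\log^{-q}\frac1\ve)$ as $\ve\to0$.
\end{cor}

Our last theorem shows that neither integral condition can be improved. The construction is of Whitney's type \cite{Wh}.

\begin{ttt}\label{sharp}
Let $q\in\{1,n\}$, and let $\omega\colon(0,1)\to[0,\infty)$ be nondecreasing with
$$\int_0^1\omega(\ve)\log^{q-1}\frac1\ve\ \frac{\mathrm d\ve}\ve<\infty.$$
Then there is a function $v$, supported in the unit cube, with $\Le^1(v(Z_\ve))\ge\omega(\ve)$ for all small $\ve$. It belongs to $\WW^{n,1}(\R^n)$ if $q=1$, and to $\CC^n(\R^n)$ if $q=n$.
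\end{ttt}

\begin{proof}
Fix $J\ge4$ and $0<\eta\le\frac14$. The unit cube has generation $0$. Bisect each cube of generation $j-1$ into $2^n$ cubes, and shrink each of them concentrically by the factor $1-\eta$. The resulting cubes $Q$ have generation $j$ and side $s_j=((1-\eta)/2)^j$. Within each parent, label them by $i(Q)=0,\dots,2^n-1$.

Let $\chi_Q$ be smooth, equal to $1$ on $Q$ and supported inside the unshrunk cube, with $|\nabla^n\chi_Q|\le C(\eta s_j)^{-n}$. For $Q$ of generation $J$ let $\zeta_Q$ be a smooth bump supported inside $Q$, with range $[0,1]$ and $|\nabla^k\zeta_Q|\le Cs_J^{-k}$ for $k\le n$. Put
$$
V=\sum_{j=1}^J2^{-nj}\sum_{\operatorname{gen}Q=j}i(Q)\chi_Q+2^{-nJ}\sum_{\operatorname{gen}Q=J}\zeta_Q .
$$
The function $V$ maps the union of the cubes of generation $J$ onto $[0,1]$. On these cubes $|\nabla V|\le C2^{-nJ}/s_J\le C(2/3)^J$.

The gradients of the summands live on disjoint sets. In generation $j$ we have $|\nabla^nV|\le C\eta^{-n}(1-\eta)^{-nj}$, on a set of measure at most $(1-\eta)^{n(j-1)}$. If $q=1$ we take $\eta=\frac14$ and get $\|\nabla^nV\|_{\LL^1}\le CJ$. If $q=n$ we take $\eta=1/J$ and get $\|\nabla^nV\|_{\LL^\infty}\le CJ^n$.

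Let $V_k$ be this function for $J=2^k$. Put $\ve_k=(3/4)^{2^k}$ and $a_k=\omega(\ve_{k-1})$. The hypothesis on $\omega$ implies $\sum a_k2^{kq}<\infty$. Choose $\rho_k\ge2^{-k}$ with $\sum\rho_k^n<\infty$ and, if $q=n$, with $a_k2^{kn}\rho_k^{-n}\to0$. For large $k_0$, the unit cube contains disjoint cubes $x_k+[0,\rho_k]^n$, $k\ge k_0$. Define
$$
v(x)=\sum_{k\ge k_0}a_kV_k\Bigl(\frac{x-x_k}{\rho_k}\Bigr).
$$
The terms have disjoint supports. The series converges in $\WW^{n,1}$ if $q=1$, and in $\CC^n$ if $q=n$. For large $k$ we have $Ca_k\rho_k^{-1}(2/3)^{2^k}<\ve_k$, and so $v(Z_{\ve_k})\supset[0,a_k]$. Hence $\Le^1(v(Z_\ve))\ge a_k\ge\omega(\ve)$ whenever $\ve_k\le\ve\le\ve_{k-1}$.
\end{proof}

\end{document}
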